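\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\newcommand{\K}{\Bbbk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Automorphisms of free nonassociative algebras are not generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study automorphisms of free nonassociative, commutative, anticommutative and right-symmetric algebras of finite rank. We show that the analogue of Derksen's generation theorem fails in every rank in which nonlinear automorphisms exist: the automorphisms of bounded degree generate a subgroup of infinite index. The proof uses a new invariant, which vanishes on that subgroup and is shown to be nontrivial by a growth estimate. The same estimate shows that the primitive elements and the tangent Lie algebra of the automorphism group are exponentially small. The abelianization of the derivation algebra is also investigated.
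\end{abstract}
\maketitle

\section{Introduction}

Let $A_n$ be the free algebra on $x_1,\dots,x_n$ over a field $\K$ in one of the following varieties: all algebras, commutative algebras, anticommutative algebras, or (in characteristic $0$) right-symmetric algebras. No associativity is assumed. The group $\Aut(A_n)$ is generated by elementary automorphisms \cite{Ku,Shi,Le,DU}, and Umirbaev \cite{U1} found defining relations among them. There are elementary automorphisms of every degree, and these results leave open whether all degrees are needed.

For other free algebras they are not. Derksen proved that in characteristic $0$ the tame automorphism group of a polynomial algebra in $n\geq3$ variables is generated by the affine group and one quadratic automorphism \cite[Theorem 5.2.1]{vdE}. Umirbaev \cite{U2}, building on work of Nauryzbaev, showed that for a free metabelian Lie algebra of rank $n\geq5$ the linear group, one quadratic automorphism and one cubic automorphism generate all automorphisms. In the other direction, Bara\'nczuk and \'Slusarski \cite{BS} recently proved non-finite generation for tame polynomial automorphism groups over finite fields. For $A_n$, the closest earlier results we know are amalgamated product decompositions in rank $2$ \cite{AU} and, for anticommutative algebras, in rank $3$ \cite{ANU}.

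Here we answer the question in all ranks. Regard $\Aut(A_{n-1})$ as the subgroup of $\Aut(A_n)$ which preserves $A_{n-1}$ and fixes $x_n$.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and $n\geq3$ in the anticommutative case. For every $d$, the subgroup generated by $\Aut(A_{n-1})$ and all automorphisms of degree at most $d$ has infinite index in $\Aut(A_n)$.
\end{theorem}

In particular $\Aut(A_n)$ is not generated by $\GL_n(\K)$ and finitely many other elements, and over a finite field it is not finitely generated. In the excluded case $\Aut(A_2)=\GL_2(\K)$. The obstruction disappears when two variables are added (Proposition~\ref{prop:stable}), so the theorem cannot be proved with an invariant that is preserved by adding variables.

Our invariant takes values in a sum of quotients $A_{n-1}/W$, where $W$ is a subspace stable under $\Aut(A_{n-1})$. To use it we need such subspaces that contain all elements of low degree and are still proper. These come from a growth estimate, which also has the following consequence. An element is \emph{primitive} if it belongs to a free generating set, and the \emph{growth rate} of a graded space $N$ is $\limsup(\dim N^k)^{1/k}$.

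\begin{theorem}\label{thm:small}
Let $n\geq2$.
\begin{enumerate}
\item The primitive elements of $A_n$ lie in a graded subspace whose growth rate is strictly smaller than that of $A_n$.
\item The tangent Lie algebra of $\Aut(A_n)$ has growth rate strictly smaller than that of $\Der(A_n)$.
\end{enumerate}
\end{theorem}

Tangent Lie algebras for general varieties were introduced by Shestakov and Umirbaev \cite{SU}. For polynomial algebras in characteristic $0$ the situation is very different. By theorems of Shafarevich \cite{Sha} and Anick \cite{An}, the tangent algebra consists of all derivations of constant divergence, which make up a positive proportion of all derivations.

Finally we turn to the Lie algebra $\Der^+(A_n)$ of derivations of positive degree. Powell \cite{Po} showed that, after stabilization, a generalized divergence controls the subalgebra generated in degree one, and Dotsenko \cite{Do} described the stable homology in terms of wheeled operads. Both results let the rank grow. In a fixed rank the abelianization grows as fast as it possibly can.

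\begin{theorem}\label{thm:ab}
For $n\geq2$, the abelianization of $\Der^+(A_n)$ has the same growth rate as $A_n$. For the variety of all algebras this rate is $4n$.
\end{theorem}

All three theorems rest on the fact that the Hilbert series of $A_n$ converges at its radius of convergence. This is false for free Lie and free associative algebras, and we do not settle the corresponding questions for them.

\section{Basic definitions}

Algebras have no unit, and anticommutative means $x^2=0$. We grade $A_n=\bigoplus_{k\geq1}A_n^k$ by degree and put $V=A_n^1$. We regard $A_{n-1}$ as a subalgebra of $A_n$, with $A_0=0$. The subalgebra generated by a set $S$ is written $\langle S\rangle$.

An automorphism $\varphi$ is identified with the basis $(u_1,\dots,u_n)$, where $u_i=\varphi(x_i)$. Its \emph{degree} is $\max_i\deg u_i$.

\begin{definition}
For $\alpha\in\K^\times$ and $f\in\langle x_j: j\neq i\rangle$, the \emph{elementary automorphism} $\sigma(i,\alpha,f)$ sends $x_i$ to $\alpha x_i+f$ and fixes the other generators.
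\end{definition}

Products are compositions of maps, so $\varphi\,\sigma(i,\alpha,f)$ is obtained from $\varphi$ by replacing $u_i$ with $\alpha u_i+\varphi(f)$.

Our four varieties are Nielsen--Schreier, by theorems of Kurosh \cite{Ku}, Shirshov \cite{Shi} and Dotsenko--Umirbaev \cite{DU}. We use this in the following form (see \cite{Le,U1}): \emph{homogeneous elements of $A_n$, none of which lies in the subalgebra generated by the others, generate a subalgebra freely.} The next lemma is the usual proof of tameness, with the degrees recorded.

\begin{lemma}\label{lem:tame}
An automorphism of degree at most $d$ is a product of elementary automorphisms of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\bar u_i$ be the top homogeneous part of $u_i$, and give $x_i$ the weight $\deg u_i$. We induct on $\sum\deg u_i$.

Suppose some $\bar u_i$ lies in the subalgebra generated by the others. Then $\bar u_i=f(\bar u_1,\dots,\bar u_n)$, where $f$ does not involve $x_i$ and is homogeneous of weight $\deg u_i$. Hence $\deg f\leq d$, and multiplying by $\sigma(i,1,-f)$ lowers the degree of $u_i$.

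Otherwise the $\bar u_i$ are free, so the degree of $g(u_1,\dots,u_n)$ is the top weight of $g$ for every $g\neq0$. Then each $x_j$ is a linear combination of those $u_i$ which have degree one. It follows that $\varphi$ is linear, and so is a product of linear elementary automorphisms.
\end{proof}

For $k\neq s$, let $(ks)$ denote the word $\sigma(s,-1,x_k)\,\sigma(k,1,-x_s)\,\sigma(s,1,x_k)$. It represents the automorphism which interchanges $x_k$ and $x_s$.

\begin{theorem}[Umirbaev \cite{U1}]\label{thm:pres}
The group $\Aut(A_n)$ is presented by the generators $\sigma(i,\alpha,f)$ and the following relations.
\begin{enumerate}
\item[R1:] $\sigma(i,\alpha,f)\,\sigma(i,\beta,g)=\sigma(i,\alpha\beta,\beta f+g)$.
\item[R2:] $\sigma(j,\beta,g)\,\tau=\tau\,\sigma(j,\beta,\tau^{-1}(g))$, where $\tau=\sigma(i,\alpha,f)$, $i\neq j$, and $f$ involves neither $x_i$ nor $x_j$.
\item[R3:] $\sigma(i,\alpha,f)\,(ks)=(ks)\,\sigma(j,\alpha,(ks)(f))$, where $x_j=(ks)(x_i)$.
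\end{enumerate}
\end{theorem}

For a graded space $N$ with finite dimensional components, write $N(t)=\sum\dim N^k\,t^k$, and let $\rho(N)$ be the radius of convergence of this series. The growth rate of $N$ is $1/\rho(N)$. Put $\rho_n=\rho(A_n)$. The proof of the next proposition follows the classical enumeration of trees \cite{Ot}.

\begin{propos}\label{prop:series}
For $n\geq2$ we have $0<\rho_n<\min(1,\rho_{n-1})$ and $A_n(\rho_n)<\infty$.
\end{propos}

\begin{proof}
Write $A=A_n$. As a graded space, $A$ is isomorphic in the four cases to
$$V\oplus(A\otimes A),\qquad V\oplus S^2A,\qquad V\oplus\Lambda^2A,\qquad V\otimes\Sym(A).$$
The last of these is the basis of rooted trees \cite{CL}. In every case $\dim A^{k+1}\geq n\dim A^k$ for $k\geq2$. If $n\geq2$ then $A^2\neq0$, and so $\rho_n\leq1/n$.

The four isomorphisms give the equations
\begin{align*}
(1-2A(t))^2&=1-4nt,\\
(1-A(t))^2&=1-2nt-A(t^2),\\
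(1-A(t))^2&=1-2nt+A(t^2),\\
A(t)e^{-A(t)}&=nt\exp\Big(\sum_{j\geq2}A(t^j)/j\Big).
\end{align*}
The first gives $\rho_n=1/(4n)$. The other three algebras are quotients of the first, so $\rho_n>0$ always.

Now let $n\geq1$ be any rank for which $\rho_n<1$. Each equation has the form $h(A(t))=D(t)$, where $D$ is analytic for $|t|<\sqrt{\rho_n}$ and hence at $\rho_n$. The function $h$ has a single critical point $y_0$, equal to $1/2$ in the first case and to $1$ in the others.

The equations force $A(t)$ to stay bounded as $t$ increases to $\rho_n$. (In the last case, use $D(\rho_n)>0$.) So $A(\rho_n)<\infty$. If $A(\rho_n)\neq y_0$, then a local inverse of $h$ continues $A(t)$ analytically through $\rho_n$, contradicting Pringsheim's theorem. Thus $A_n(\rho_n)=y_0$.

Finally let $n\geq2$. Coefficientwise $A_n(t)\geq A_{n-1}(t)+t$, so $\rho_n\leq\rho_{n-1}$. If the two radii were equal, evaluating there would give $y_0\geq y_0+\rho_n$, which is impossible.
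\end{proof}

\section{The construction}\label{sec:construction}

In this section $n\geq2$.

\begin{definition}
A subspace $W\subset A_{n-1}$ is \emph{admissible} if it is stable under $\Aut(A_{n-1})$ and contains $x_1$ and $A_{n-2}$.
\end{definition}

Fix an admissible $W$. If $B\subset A_n$ is a subalgebra isomorphic to $A_{n-1}$, let $W(B)$ be the image of $W$ under an isomorphism $A_{n-1}\to B$. Since $W$ is stable, this does not depend on the isomorphism. For any basis of $B$, the space $W(B)$ contains that basis, as well as the subalgebra generated by any $n-2$ of its members.

Call $\sigma(i,\alpha,f)$ a \emph{$W$-move} if $f\in W(\langle x_j:j\neq i\rangle)$, and let $H_W$ be the subgroup generated by the $W$-moves. An elementary automorphism $\sigma(i,\alpha,f)$ is a $W$-move whenever $f$ is linear or omits a second generator.

A basis $(u_1,\dots,u_n)$ and an index $i$ determine a pair of subspaces
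$$B=\langle u_j:j\neq i\rangle,\qquad C=\K u_i\oplus B.$$
They also determine a section $s_{u_i}\colon C/B\to C$, whose image is $\K u_i$. The target of our invariant is
$$\mathcal M=\bigoplus_{(B,C)}\Hom\big(C/B,\;B/W(B)\big),$$
where the sum runs over all pairs which arise in this way.

We label the edges of the Cayley graph of $\Aut(A_n)$ by elements of $\mathcal M$. The edge from $\varphi=(u_1,\dots,u_n)$ to $\varphi\,\sigma(i,\alpha,f)$ replaces $u_i$ by $u_i'=\alpha u_i+\varphi(f)$, and does not change $B$ or $C$. Its label is
$$s_{u_i'}-s_{u_i}\pmod{W(B)},$$
placed in the summand $(B,C)$. This map sends the class of $u_i'$ to the class of $\varphi(f)$. So the label is zero exactly when $\sigma(i,\alpha,f)$ is a $W$-move. An edge traversed backwards contributes the negative of its label.

\begin{theorem}\label{thm:invariant}
The sum of the labels along a path from $1$ to $\varphi$ depends only on $\varphi$. The resulting map $c\colon\Aut(A_n)\to\mathcal M$ is constant on each coset $\varphi H_W$. For $f,f'\in A_{n-1}$ we have $c(\sigma(n,1,f))=c(\sigma(n,1,f'))$ only if $f-f'\in W$.
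\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pres}, it suffices for the first statement to compare the two sides of each relation, read as paths starting at an arbitrary $\varphi=(u_1,\dots,u_n)$.

In R1 all three edges have the same pair $(B,C)$. If the $i$th entry passes from $u_i$ to $u_i'$ to $u_i''$, the two sides give $(s_{u_i'}-s_{u_i})+(s_{u_i''}-s_{u_i'})$ and $s_{u_i''}-s_{u_i}$, which agree.

In R2 the automorphism $\tau$ is a $W$-move, so its two edges have label zero. Since $f$ does not involve $x_j$, the bases $\varphi$ and $\varphi\tau$ have the same $j$th entry and the same pair $(B,C)$ for the index $j$. Each of the two remaining edges replaces $u_j$ by $\beta u_j+\varphi(g)$. So they have the same label.

In R3 the edges of $(ks)$ are linear and have label zero, and $(ks)$ only reorders a basis. On each side the remaining edge replaces $u_i$ by $\alpha u_i+\varphi(f)$ and keeps the other members of the basis. Again the labels agree.

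Thus $c$ is well defined. A path of $W$-moves and their inverses has all labels zero, so $c(\varphi h)=c(\varphi)$ for $h\in H_W$. Finally, $c(\sigma(n,1,f))$ is the map $x_n\mapsto f+W$ in the summand $(A_{n-1},\,\K x_n\oplus A_{n-1})$. This proves the last statement.
\end{proof}

\begin{corollary}\label{cor:index}
If $W$ has infinite codimension in $A_{n-1}$, then $H_W$ has infinite index in $\Aut(A_n)$.
\end{corollary}

\section{Invariant subspaces of small growth}

We start with a lemma about graded algebras. It is a version of the submultiplicativity argument which shows that the generating function of self-avoiding walks diverges at its critical point (see \cite{MS}), adapted to an infinite set of generators.

\begin{lemma}\label{lem:growth}
Let $R$ be a graded associative algebra with $R^0=\K$ and finite dimensional components, generated by a graded subspace $E$ of positive degree. Suppose that $\rho>0$, $R(\rho)<\infty$ and $\rho(E)>\rho$. Then $\rho(R)>\rho$.
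\end{lemma}

\begin{proof}
Put $r_k=\dim R^k$ and $e_k=\dim E^k$. The double series $\sum r_ie_j\rho^{i+j}$ converges. So for some $N\geq1$ the series
$$P(t)=\sum_{i<N\leq i+j}r_ie_j\,t^{i+j}$$
satisfies $P(\rho)<1$. Only finitely many values of $i$ occur, so $P$ converges for $t<\rho(E)$. Hence we can choose $t>\rho$ with $P(t)<1$.

Take a product of homogeneous generators of total degree $k\geq N$, and locate the first factor at which the accumulated degree reaches $N$. This shows that
$$R^k=\sum_{i<N\leq i+j\leq k}R^i\,E^j\,R^{k-i-j}.$$
So the partial sums $S_m=\sum_{k\leq m}r_kt^k$ satisfy $S_m\leq S_{N-1}+P(t)S_m$. They are therefore bounded, and $R(t)<\infty$.
\end{proof}

For the rest of this section fix $m\geq2$, and write $A=A_m$ and $\rho=\rho_m$. Call an automorphism $\varphi$ of $A$ an \emph{IA-automorphism} if its linear part is the identity. It then has an expansion $\varphi=1+\varphi_1+\varphi_2+\cdots$, where the \emph{component} $\varphi_k$ is a linear operator on $A$ that raises degree by $k$.

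The degree $k$ part $T^k$ of the tangent Lie algebra is spanned by the operators $\varphi_k$ with $\varphi_1=\dots=\varphi_{k-1}=0$. These operators are derivations. The space of all derivations of degree $k$ is $\Hom(V,A^{k+1})$, of dimension $d_k=m\dim A^{k+1}$. In particular $\rho(\Der^+A)=\rho$. By Proposition~\ref{prop:series} we have $\rho<1$ and $\sum d_k\rho^k<\infty$, so
\begin{equation}\label{eq:finite}
\prod_{k\geq1}(1-\rho^k)^{-d_k}<\infty.
\end{equation}

\begin{theorem}\label{thm:R}
There is a graded algebra $R$ of operators on $A$, stable under conjugation by $\GL(V)$, which contains the components of every IA-automorphism and satisfies $\rho(R)>\rho$.
\end{theorem}

\begin{proof}
Choose a homogeneous basis $\{w\}$ of $\bigoplus_{k\geq2}A^k$ which contains a basis of $\bigoplus_{k\geq2}A_{m-1}^k$. Introduce commuting variables $c_{i,w}$ of weight $\deg w-1$, for $1\leq i\leq m$. There are $d_k$ variables of weight $k$. The generic substitution
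$$\Phi(c)\colon x_i\mapsto x_i+\sum_wc_{i,w}\,w$$
acts on $A$ as a formal series $\Phi(c)=\sum_\mu\mu(c)\,\Phi_\mu$. Here $\mu$ runs over monomials in the $c_{i,w}$, and $\Phi_\mu$ is an operator on $A$ which raises degree by the weight of $\mu$. Let $\mathcal U$ be the span of the $\Phi_\mu$.

A composite $\Phi(c)\Phi(c')$ equals $\Phi(c'')$, where each $c''_{i,w}$ is a polynomial in $c$ and $c'$. Comparing coefficients shows that $\mathcal U$ is closed under products. Counting monomials and using \eqref{eq:finite}, we get $\mathcal U(\rho)<\infty$.

For $g\in\GL(V)$ we have $g\Phi(c)g^{-1}=\Phi(g\cdot c)$, where $g$ acts on the variables of weight $j$ through its action on $\Hom(V,A^{j+1})$. So $\mathcal U$ is stable under conjugation by $\GL(V)$. The matrix entries of this action are $\det(g)^{-1}$ times polynomials of degree $j+m$ in the entries of $g$.

Now let $\mu$ have weight $k$ and $r$ factors, so that $r\leq k$. Then $\det(g)^k\,g\Phi_\mu g^{-1}$ is a polynomial in the entries of $g$, with coefficients in $\mathcal U$, of degree
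$$(k+rm)+(k-r)m=k(m+1).$$
Hence the conjugates of $\Phi_\mu$ span a space of dimension at most $(k(m+1)+1)^{m^2}$.

Let $E$ be the span of all $g\Phi_\mu g^{-1}$, where $g\in\GL(V)$ and $\mu\neq1$ is a monomial in those variables $c_{m,w}$ for which $w\in A_{m-1}$. These monomials are counted by the nonconstant terms of
$$\prod_{j\geq1}(1-t^j)^{-\dim A_{m-1}^{j+1}},$$
which converges for $t<\min(1,\rho_{m-1})$. Passing to conjugates costs only a polynomial factor. So Proposition~\ref{prop:series} gives
$$\rho(E)\geq\min(1,\rho_{m-1})>\rho.$$
Let $R\subset\mathcal U$ be the unital algebra generated by $E$. It is stable under $\GL(V)$, and $R(\rho)\leq\mathcal U(\rho)<\infty$. By Lemma~\ref{lem:growth}, $\rho(R)>\rho$.

It remains to consider components. By Lemma~\ref{lem:tame}, $\Aut(A)$ is generated by $\GL(V)$ and the automorphisms $\sigma(m,1,f)$, where $f\in A_{m-1}$ has no linear term. Moving the linear factors to one end, we see that every IA-automorphism is a product of automorphisms $g\,\sigma(m,1,f)\,g^{-1}$. Each $\sigma(m,1,f)$ is a specialization of $\Phi(c)$ in which only the variables $c_{m,w}$ with $w\in A_{m-1}$ are nonzero. So the components of each factor lie in $E$, and those of the product lie in $R$.
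\end{proof}

\begin{corollary}\label{cor:W}
For every $d\geq1$ there is a graded subspace $W\subset A_m$, stable under $\Aut(A_m)$, which contains $A_{m-1}$ and all elements of degree at most $d$, and which satisfies $\rho(W)>\rho_m$.
\end{corollary}

\begin{proof}
Let $S$ be the $\GL(V)$-submodule generated by $A_{m-1}$ and the elements of degree at most $d$. The translates of an element of degree $k$ span a space of dimension at most $(k+1)^{m^2}$. Hence $\rho(S)\geq\rho_{m-1}>\rho_m$.

Put $W=R\cdot S$. Coefficientwise $W(t)\leq R(t)S(t)$, so $\rho(W)>\rho_m$. The space $W$ is stable under $\GL(V)$ and under $R$. It is therefore stable under IA-automorphisms, and so under all of $\Aut(A_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $m=n$. The primitive elements form the orbit of $x_1$, so they lie in the subspace $W$ of Corollary~\ref{cor:W}. This is (1). For (2), Theorem~\ref{thm:R} gives $T^k\subset R^k$ for all $k\geq1$.
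\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $d\geq1$. If $n\geq3$, take the subspace $W$ of Corollary~\ref{cor:W} with $m=n-1$. It is admissible, and it has infinite codimension because it grows more slowly than $A_{n-1}$.

If $n=2$, let $W$ be the space of elements of $A_1$ of degree at most $d$. It is admissible since $\Aut(A_1)=\K^\times$. It has infinite codimension since $A_1$ is infinite dimensional outside the anticommutative case.

In both cases every elementary automorphism of degree at most $d$ is a $W$-move. So is every elementary automorphism of $A_{n-1}$, since its term $f$ omits two generators of $A_n$. By Lemma~\ref{lem:tame}, the subgroup in the theorem is contained in $H_W$. Now apply Corollary~\ref{cor:index}.
\end{proof}

\section{Comparison to the stable case}

Next we show that Derksen's theorem does hold once two variables are added. The argument is the three-register multiplication used in catalytic computation \cite{BCKLS}, which goes back to Ben-Or and Cleve \cite{BC}.

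\begin{propos}\label{prop:stable}
The subgroup $H\subset\Aut(A_{n+2})$ generated by $\GL_{n+2}(\K)$ and $\sigma(1,1,x_2x_3)$ contains $\Aut(A_n)$.
\end{propos}

\begin{proof}
Fix $i\leq n$ and put $I=\{i,n+1,n+2\}$. We claim that $\sigma(a,1,f)\in H$ for all $a\in I$ and all $f\in\langle x_j:j\notin I\rangle$. By Lemma~\ref{lem:tame} the claim proves the proposition.

By R1 we may assume that $f$ is a scalar multiple of a monomial, and we induct on its degree. The linear case is clear. Otherwise write $f=gh$, and let $I=\{a,b,e\}$. By induction $\beta=\sigma(b,1,g)$ and $\gamma=\sigma(e,1,h)$ lie in $H$. So does $\sigma(a,1,x_bx_e)$.

Conjugating the last automorphism by $\beta$, by $\gamma$ and by $\beta\gamma$ shows that $\sigma(a,1,p)\in H$ when $p$ is any of
$$(x_b+g)x_e,\qquad x_b(x_e+h),\qquad (x_b+g)(x_e+h).$$
The claim now follows from R1 and the identity
$$gh=(x_b+g)(x_e+h)-(x_b+g)x_e-x_b(x_e+h)+x_bx_e.\qedhere$$
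\end{proof}

\section{The abelianization of $\Der^+(A_n)$}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Let $\mathfrak g=\Der^+(A_n)$, and let $E$ be a graded complement to $[\mathfrak g,\mathfrak g]$. Since $\mathfrak g$ is positively graded, $E$ generates it, and so generates the enveloping algebra $U(\mathfrak g)$. By the Poincar\'e--Birkhoff--Witt theorem and \eqref{eq:finite}, the Hilbert series of $U(\mathfrak g)$ converges at $\rho_n$.

If $\rho(E)>\rho_n$, then Lemma~\ref{lem:growth} gives $\rho(U(\mathfrak g))>\rho_n$. This is impossible, because $U(\mathfrak g)$ contains $\mathfrak g$ and $\rho(\mathfrak g)=\rho_n$. Since $E\subset\mathfrak g$, we conclude that $\rho(E)=\rho_n$. For the variety of all algebras, $\rho_n=1/(4n)$.
\end{proof}

\begin{remark}
The proofs apply to any homogeneous Nielsen--Schreier variety for which the conclusion of Proposition~\ref{prop:series} holds. They do not decide whether the tangent algebra of $\Aut(A_n)$ consists of all derivations of constant divergence in the sense of \cite{Po,SU}. If it does, then by Theorem~\ref{thm:small} the kernel of the divergence is an exponentially small part of $\Der(A_n)$.
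\end{remark}

\end{document}
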